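\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pit}{\mathcal{P}}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}
\title{Plactic Algebras of Semisimple Lie Algebras and Semibricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

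\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra with Weyl group $W$, and let $A$ be
Littelmann's plactic algebra of $\g$ over a field. We study $A$ by a triangular
change of basis which turns products of certain differences into compositions in
a category. In every Cartan type, we prove that the Jacobson radical of $A$ is
nilpotent and we classify the prime ideals and the simple modules. Both fall into
$|W|$ families, parametrized by the prime and the maximal ideals of Laurent
polynomial rings. We also show that the radical is nonzero for every simple $\g$
outside type $A$.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra and let $\Bbbk$ be a field. The tensor
product makes the disjoint union of the highest weight crystals of $\g$ into a
monoid $M$. Its algebra $A=\Bbbk M$ is the plactic algebra of $\g$, introduced by
Littelmann \cite{L96}. For $\g=\mathfrak{sl}_n$, this monoid is obtained from the
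classical plactic monoid $M_n$ by setting the full column equal to $1$. The basic
structural problem for a plactic algebra is to describe its radical, its prime
ideals and its simple modules. It was taken up by Ced\'o and Okni\'nski \cite{CO},
who proved that $\Bbbk M_n$ is semiprimitive for $n\leq3$ and is not semiprime for
$n\geq4$. Kubat and Okni\'nski \cite{KO} described the prime ideals and the simple
modules for $n=3$. For $n=4$, Ced\'o, Kubat and Okni\'nski \cite{CKO} constructed
families of simple modules and showed that the radical is nilpotent. For the other
Cartan types we know of no published result on this problem, even in rank two. We
solve it here for every $\g$ and every field, by an argument which does not depend
on the type.

The method comes from finite semigroups. Solomon \cite{Sol} and Steinberg
\cite{Stb} identified the algebras of semilattices and of inverse semigroups by
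sending each element to the sum of its restrictions. Margolis and Steinberg
\cite{MS} treated the Catalan monoid in a similar way, and Stein \cite{St} found a
common framework for such maps. His map
$\varphi(a)=\sum_{c\trianglelefteq_l a}C(c)$ loses no information when it is
triangular, and it replaces the multiplication by the composition of a category,
where a product is either a single morphism or zero. We do not apply his theorem
to $M$. Instead, we give the elements of $M$ integer coordinates and make a change
of basis with these two properties in one coordinate at a time. The coordinates
are indexed by modules over a preprojective algebra, and they have several
predecessors. In type $A$ they are analogous to the tropical representation of
Johnson and Kambites \cite{JK}. Our formula for the highest weight of a path is a
module version of a formula of Biane, Bougerol and O'Connell \cite{BBO}. The use
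of submodules and stability to describe crystals is due to Baumann, Kamnitzer and
Tingley \cite{BK,BKT}.

Section~\ref{sec:prelim} contains the background. In Section~\ref{sec:trop} we
define the coordinates and compare them with the plactic congruence. In
Section~\ref{sec:basis} we introduce the change of basis and show that every long
nonzero product is detected by a semibrick. The main results are in
Section~\ref{sec:main}. To each element of the Weyl group $W$ we attach a Laurent
polynomial ring. We prove that the prime ideals of $A$ correspond bijectively to
the prime ideals of these rings, and the simple modules to their maximal ideals
(Theorem~\ref{thm:class}). This resembles Joseph's description of the spectrum of
a quantized function algebra \cite{Jo}. We also prove that the Jacobson radical is
nilpotent and is an intersection of $|W|$ explicit prime ideals
(Theorem~\ref{thm:rad}). In Section~\ref{sec:types} we show that it is nonzero in
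each of the types $B$ to $G$.

\section{Preliminaries}\label{sec:prelim}

We write $P$ for the weight lattice of $\g$, $\alpha_i$ and $\omega_i$ ($i\in I$)
for the simple roots and fundamental weights, and $\rho=\sum\omega_i$. We realize
$\g$ by folding. Thus $\Gamma$ is a simply laced Dynkin graph with vertex set $V$
and Cartan matrix $(c_{jl})$, and $\sigma$ is an automorphism of $\Gamma$. The
orbits of $\sigma$ contain no edges and are the elements of $I$, and
$\langle\alpha_i,\alpha_k^\vee\rangle=\sum_{j\in i}c_{jl}$ for $l\in k$. We take
$\sigma=1$ in types $A,D,E$, and $\Gamma=A_{2n-1},D_{n+1},E_6,D_4$ in types
$B_n,C_n,F_4,G_2$. The Lie algebra $\gt$ of $\Gamma$ has weight lattice $\Z^V$ and
simple roots $\gamma_j=(c_{jl})_l$. We identify $P$ with the $\sigma$-fixed vectors
in $\Z^V$ by $p_j=\langle p,\alpha_i^\vee\rangle$ for $j\in i$. Then
$\alpha_i=\sum_{j\in i}\gamma_j$, and $W$ is the $\sigma$-fixed subgroup of the Weyl
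group of $\Gamma$.

The \emph{plactic monoid} $M$ is the disjoint union of the crystals $B(\lambda)$
for dominant $\lambda$. The product $bb'$ is the image of $b\otimes b'$ under the
isomorphism of its component with some $B(\lambda)$. The algebra $A=\Bbbk M$ is
graded by $P$. We use the following facts about the path model \cite{L95,L96,L98}.
Elements of $M$ are represented by piecewise linear paths starting at $0$, and the
product is concatenation. The segment from $0$ to $\nu\in P$ represents the
extremal element of weight $\nu$. Highest weight elements are represented by
dominant paths, that is, paths in the dominant chamber. The maximal power of the
$i$-th raising operator is
\[
(\Pit_i\pi)(t)=\pi(t)-\min_{s\leq t}\langle\pi(s),\alpha_i^\vee\rangle\,\alpha_i .
\]
If $s_{i_1}\cdots s_{i_N}$ is a reduced expression of the longest element of $W$,
then $\Pit_{i_N}\cdots\Pit_{i_1}\pi$ is dominant. Hence two paths represent the same
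element if and only if their images under $\Pit_{i_k}\cdots\Pit_{i_1}$ have the same
endpoint for every $0\leq k\leq N$. Note that $\Pit_i$ is the product of the
corresponding operators $\widetilde\Pit_j$ of $\gt$, for $j\in i$.

A \emph{word} is a formal product $w=[\nu_1]\cdots[\nu_m]$ with $m\geq0$ and
$\nu_k\in P$. It stands for the concatenation of the corresponding segments, and
its weight is $\wt(w)=\sum\nu_k$. We use the same letter for a linear combination
of words and for its image in $A$.

\begin{lem}
Every element of $M$ is represented by a word.
\end{lem}
\begin{proof}
The submonoid generated by the elements $[\pm\omega_i]$ contains all highest weight
elements, so it suffices to show that it is closed under the lowering operators
$f_i$. By the tensor product rule we may apply $f_i$ to a generator, and only
$f_i[\omega_i]$ is nonzero. The weight $\mu=2\omega_i-\alpha_i$ is dominant, and
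$\Pit_i$ takes $[\mu][-\omega_i]$ to the dominant path $[\mu][\alpha_i-\omega_i]$ of
weight $\omega_i$. Therefore $f_i[\omega_i]=[\mu][-\omega_i]$.
\end{proof}

Let $\Pi$ be the preprojective algebra of $\Gamma$ over $\mathbb C$. It is finite
dimensional and self-injective, and $\sigma$ acts on it. The letters $X,Y,N$ denote
finite dimensional $\Pi$-modules. The \emph{twists} of $X$ are its images under the
powers of $\sigma$. We write $S_j$ for the simple modules and $Q_j$ for their
projective covers. For $p\in\mathbb R^V$ we put $p(X)=\sum_jp_j\dim X_j$.
Crawley-Boevey's formula \cite[Lemma 1]{CB} says that the form given by the Cartan
matrix satisfies
\begin{equation}\label{eq:CB}
(\dv X,\dv Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-\dim\Ext^1(X,Y).
\end{equation}
A \emph{brick} is a module with endomorphism ring $\mathbb C$. As the form is even
and positive definite, a brick $X$ has $\Ext^1(X,X)=0$ and $\dv X$ is a root. A
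\emph{semibrick} is a set of isomorphism classes of bricks with no nonzero maps
between different members. We call it \emph{invariant} if it is closed under twists.
A module $X\neq0$ is \emph{$\nu$-stable} if $\nu(X)=0$ and $\nu(N)<0$ for all
submodules $0\neq N\neq X$. With weak inequalities it is \emph{$\nu$-semistable}.
The stable modules form a semibrick, and every semistable module has a filtration
with stable factors.

Mizuno \cite{Mi} proved that $\Pi$ is $\tau$-tilting finite, so the general results
of Asai and Yurikusa apply to all of its semibricks. They give the following.

\begin{thm}[\cite{Mi,As1,As2,Yu}]\label{thm:quoted}\leavevmode
\begin{enumerate}
\item The semibricks of $\Pi$ are in bijection with the Weyl group of $\Gamma$. The
members of a semibrick correspond to the descents of the group element.
\item Every semibrick is the set of modules in a unique two-term simple-minded
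collection. The classes of such a collection form a basis of $\Z^V$.
\item Every semibrick is the set of $\nu$-stable modules for some $\nu\in\mathbb R^V$.
\end{enumerate}
\end{thm}

The constructions in (1) and (2) are canonical, so they commute with $\sigma$. In
particular, the invariant semibricks are in bijection with $W$. For an invariant
semibrick $D$ let
\[
\Lambda_D=\{p\in P\mid p(X)=0\text{ for all }X\in D\}.
\]
Its rank is $|I|$ minus the number of descents of the corresponding element of $W$.
A \emph{direction} for $D$ is a weight $\nu\in P$ for which all members of $D$ are
stable. We say that a statement holds for \emph{deep} directions if it holds
whenever all the numbers $\nu(X/N)$, for $X\in D$ and $0\neq N\neq X$, are large
enough.

\begin{lem}\label{lem:direction}
Let $D$ be an invariant semibrick.
\begin{enumerate}
\item Every $\sigma$-invariant function $D\to\Z$ has the form $X\mapsto p(X)$ with $p\in P$.
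\item There is $\nu\in P$ whose stable modules are exactly the members of $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The dimension vectors of $D$ are part of a basis which is permuted by $\sigma$. This
gives (1). By Theorem~\ref{thm:quoted}(3) and averaging over $\sigma$, the vectors in
$\Lambda_D\otimes\mathbb R$ for which all members of $D$ are stable form a nonempty
open cone. Suppose a brick $Y\notin D$ is stable for one of them. Then $D$ and the
twists of $Y$ form an invariant semibrick, so by (1) the form $p\mapsto p(Y)$ is
nonzero on $\Lambda_D$. There are finitely many bricks, so we can choose an integral
point of the cone where none of these forms vanishes.
\end{proof}

\section{A semigroup of functions on modules}\label{sec:trop}

\subsection{Basic definitions}

For $p\in\Z^V$ let $e_p$ be the function $X\mapsto-p(X)$. We multiply such functions
by the associative rule
\[
(uv)(X)=\max_{N\subseteq X}\bigl(u(N)+v(X/N)\bigr).
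\]
Thus $(e_{p_1}\cdots e_{p_m})(X)$ is the maximum of $-\sum_k p_k(N_k/N_{k-1})$ over all
filtrations $0=N_0\subseteq\cdots\subseteq N_m=X$. Let $U$ be the semigroup generated by
the idempotents $e_p$ with $p\in P$, and let $U^1$ be $U$ with an identity adjoined.
Elements of $U$ vanish on the zero module and take equal values on twists. Also,
$uv\geq u$ and $uv\geq v$ pointwise.

\begin{lem}\label{lem:exchange}
If $u\in U$ and $N\subseteq N'\subseteq X$, then $u(X)+u(N'/N)\leq u(N')+u(X/N)$. In
particular $u(X)\leq u(N)+u(X/N)$, and $u$ is additive on direct sums.
\end{lem}
\begin{proof}
Take an optimal filtration $(X_k)$ of $X$ and an optimal chain $(Y_k)$ from $N$ to
$N'$. The chain $(X_k\cap Y_k)$ runs from $0$ to $N'$, and $(X_k+Y_k)$ runs from $N$
to $X$. The sum of the dimension vectors is unchanged for every $k$, which proves
the inequality. For the rest, take $N=N'$ and note that filtrations can be added.
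\end{proof}

For a word $w=[\nu_1]\cdots[\nu_m]$ and $p\in P$, define
\[
w^p=e_p\,e_{p+\nu_1}\cdots e_{p+\nu_1+\cdots+\nu_m}\in U,
\]
and extend this linearly to combinations of words. Clearly
\[
w^p(X)=w^0(X)-p(X),\qquad (yw)^p=y^p\,w^{p+\wt(y)},\qquad w^p=e_pw^p=w^pe_{p+\wt(w)}.
\]

\subsection{Comparison with the plactic congruence}

\begin{prop}\label{prop:Greene}
If a word $w$ represents an element of $B(\lambda)$, then
$\lambda-\wt(w)=\sum_jw^0(Q_j)\gamma_j$.
\end{prop}
\begin{proof}
Fix $j$, put $Q=Q_j$, and let $p^{(j)}$ be the coefficient of $\gamma_j$ in $p$. For a
submodule $N\subseteq Q$ define the linear form $\mu_N(p)=p^{(j)}-p(Q/N)$. For a
piecewise linear path $\pi:[0,1]\to\mathbb R^V$ starting at $0$, let
\[
G(\pi)=\max\int_0^1\mu_{N(t)}(\pi'(t))\,dt,
\]
where $N(t)$ runs over the increasing step functions of submodules of $Q$. Summation
by parts shows that $G(\pi)-\pi(1)^{(j)}$ is the maximum of
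$-\sum_k\pi(t_k)(N_k/N_{k-1})$ over all filtrations of $Q$ and all times
$t_1\leq t_2\leq\cdots$. For a dominant path this maximum is $0$. For the path of $w$
the times can be taken at the vertices, by linearity, so the maximum is $w^0(Q)$. It
remains to show that $G$ is invariant under every $\widetilde\Pit_l$.

Formula \eqref{eq:CB} and the long exact sequence of $\Hom(-,S_l)$ give
\begin{equation}\label{eq:mu}
\mu_N(\gamma_l)=\dim\Hom(N,S_l)-\dim\Hom(S_l,Q/N).
\end{equation}
Fix the components of $N(t)$ at all vertices other than $l$. Let $C^-(t)$ be the sum of
their images under the arrows into $l$. Let $C^+(t)$ consist of the vectors which all
arrows out of $l$ send into these components. The component $C(t)$ at $l$ can be any
increasing family of subspaces with $C^-(t)\subseteq C(t)\subseteq C^+(t)$, and by
\eqref{eq:mu}
\[
\mu_{N(t)}(\gamma_l)=2\dim C(t)-\dim C^-(t)-\dim C^+(t).
\]
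Write $\pi=\pi^\perp+\frac12h\gamma_l$, where $h$ is the $l$-th coordinate of $\pi$. The
contribution of $\pi^\perp$ to the integral does not depend on $C$. Choose an ordered
basis adapted to both chains $C^-$ and $C^+$. Passing to leading terms, we may assume
that every $C(t)$ is spanned by basis vectors. A basis vector lies in
$C^+(t)\setminus C^-(t)$ during some interval $[s_1,s_2]$, and it may enter $C(t)$ at
any time of this interval. Its best contribution is half of
\begin{equation}\label{eq:length}
h(s_1)+h(s_2)-2\min_{[s_1,s_2]}h .
\end{equation}
The operator $\widetilde\Pit_l$ fixes $\pi^\perp$ and replaces $h$ by $h-2m$, where
$m(t)=\min_{[0,t]}h$. If $m$ is constant on $[s_1,s_2]$, then \eqref{eq:length} is
unchanged. Otherwise $m(s_2)=\min_{[s_1,s_2]}h$, and the minimum of $h-2m$ on the
interval is $-m(s_1)$. Again \eqref{eq:length} is unchanged.
\end{proof}

\begin{prop}\label{prop:compare}
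Let $w$ and $y$ be words of the same weight.
\begin{enumerate}
\item If $w^0$ and $y^0$ agree on all subquotients of the modules $Q_j$, then $w=y$ in $M$.
\item If $w=y$ in $M$, then $w^0$ and $y^0$ agree on all bricks.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition~\ref{prop:Greene}, $[\nu]w$ and $[\nu]y$ have the same highest weight
for every $\nu\in P$. Take $\nu=m\,s_{i_1}\cdots s_{i_k}\rho$. The operator
$\Pit_{i_k}\cdots\Pit_{i_1}$ takes $[\nu]w$ to the concatenation of $[m\rho]$ and
$\Pit_{i_k}\cdots\Pit_{i_1}w$, which is dominant for large $m$. The same holds for $y$.
So the images of $w$ and $y$ under $\Pit_{i_k}\cdots\Pit_{i_1}$ have the same endpoint
for every $k$.

(2) The same powers of the raising operators of $\gt$ take $w$ and $y$ to dominant
paths with the same endpoint. Hence they are equal in the plactic monoid of $\gt$,
and we may assume that $\g=\gt$. Let $X$ be a brick and choose $\nu$ whose only stable
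module is $X$. Every $\nu$-semistable module is then a direct power of $X$. The
submodules of $Q_j$ on which $\nu$ is maximal form a lattice, and the quotient of two
comparable members is semistable. Let $N^-$ and $N^+$ be its least and greatest
members, and write $N^+/N^-\cong X^{k_j}$.

We claim that some $k_j$ is positive. Apply Proposition~\ref{prop:Greene} to the words
$[\nu']$. If all $k_j$ were zero, the map which sends $\nu'$ to its dominant conjugate
would be linear near $\nu$. This is false, since $\nu$ lies on the reflecting
hyperplane of the root $\dv X$.

Now put $q=\wt(w)$. The value of $([m\nu]w[m\nu])^0$ on $Q_j$ is
\[
\max_{N\subseteq N'}\bigl(w^0(N'/N)-q(Q_j/N')+m\nu(N)+m\nu(N')\bigr)-2m\nu(Q_j).
\]
For large $m$, both $N$ and $N'$ belong to the above lattice. Since
$w^0(X)\geq\max\{0,-q(X)\}$, the maximum is attained at $(N^-,N^+)$. So the value is
$k_jw^0(X)$ plus a number which does not depend on $w$, given $q$. By
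Proposition~\ref{prop:Greene} the value is the same for $y$, whence $w^0(X)=y^0(X)$.
\end{proof}

\section{The change of basis}\label{sec:basis}

\subsection{Differences and categories}

The value $u(X)$ depends only on the \emph{type} of $X$, by which we mean the set of
sequences of dimension vectors of its strictly increasing filtrations. There are
finitely many types in each dimension. Start with the class $\{0\}$ and add one
$\sigma$-orbit of types at a time, in order of nondecreasing dimension, until all
$Q_j$ are included. This gives a finite chain of classes of modules, each closed under
subquotients and twists. For a class $\Sc$ in the chain, let $U_\Sc$ be the quotient of
$U$ obtained by restricting functions to $\Sc$.

Fix consecutive classes $\Sc'\subset\Sc$ and a module $Y\in\Sc\setminus\Sc'$. All proper
subquotients of $Y$ lie in $\Sc'$. An element $u\in U_\Sc$ is determined by $u(Y)$ and by
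its image $\bar u\in U_{\Sc'}$. Our change of basis is the formal sum
\[
\varphi(u)=\sum_{c\geq u(Y)}(\bar u,c).
\]
We work with its components $\varphi_c:\Bbbk U_\Sc\to\Bbbk U_{\Sc'}$ ($c\in\Z$), where
$\varphi_c(u)=\bar u$ if $u(Y)\leq c$ and $\varphi_c(u)=0$ otherwise. The map $\varphi$ is
triangular, hence injective: a nonzero element is not killed by $\varphi_c$ if $c$ is
the least value at $Y$ occurring in it.

\begin{defn}
A \emph{step} is a pair $(g,g^+)$ of elements of $U$ which agree on $\Sc'$ and satisfy
$g(Y)<g^+(Y)$. The number $g^+(Y)-g(Y)$ is its \emph{gap}.
\end{defn}

\begin{lem}\label{lem:local}
Let $(g,g^+)$ be a step with $g^+(Y)>c$ and let $u,v\in U^1$.
\begin{enumerate}
\item If $0\neq N\neq Y$, then $g(N)+g(Y/N)>c$.
\item $(ugv)(Y)\leq c$ if and only if $(ug)(Y)\leq c$ and $(gv)(Y)\leq c$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Lemma~\ref{lem:exchange} for $g^+$. In (2) only the ``if'' part needs proof,
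and we may assume $u,v\in U$. Write $(ugv)(Y)=u(N)+g(N'/N)+v(Y/N')$. If $N=0$ or $N'=Y$
we are done. Otherwise Lemma~\ref{lem:exchange} for $g^+$ gives
$g(N'/N)+g^+(Y)\leq g(N')+g(Y/N)$. Therefore
\[
(ugv)(Y)+g^+(Y)\leq(ug)(Y)+(gv)(Y)\leq2c,
\]
so $(ugv)(Y)<c$.
\end{proof}

Part (2) defines a category $\mathcal C_c$, possibly without identities. Its objects are
the steps with $g(Y)\leq c<g^+(Y)$. The morphisms from $(g,g^+)$ to $(h,h^+)$ are the
elements $y\in U^1$ with $(gyh)(Y)\leq c$, and the composite of $y$ and $y'$ through
$(h,h^+)$ is $yhy'$. The next proposition says that $\varphi_c$ turns products of
differences into compositions in $\mathcal C_c$.

\begin{prop}\label{prop:sandwich}
Let $(g_t,g_t^+)$, $0\leq t\leq k$, be steps, where $k\geq1$. Put $d_t=g_t-g_t^+$ and let
$y_1,\ldots,y_k\in U^1$. Then
\[
\varphi_c(d_0y_1d_1\cdots y_kd_k)=\overline{g_0y_1g_1\cdots y_kg_k}
\]
if $g_t^+(Y)>c$ and $(g_{t-1}y_tg_t)(Y)\leq c$ for all $t$. Otherwise the left side is $0$.
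\end{prop}
\begin{proof}
Let $z=g_0y_1g_1\cdots y_kg_k$. Replacing $g_t$ by $g_t^+$ for all $t$ in a set $T$ does not
change $\bar z$. It changes $z(Y)$ to the maximum of $z(Y)$ and the numbers $g_t^+(Y)$,
$t\in T$, because a filtration of $Y$ either has $Y$ as a factor or has all its factors
in $\Sc'$. The alternating sum over $T$ is therefore $\bar z$ if $z(Y)\leq c$ and all
$g_t^+(Y)>c$, and it is $0$ otherwise. Now apply Lemma~\ref{lem:local}(2) repeatedly.
\end{proof}

\subsection{Long products}

For an invariant semibrick $D$ and a $\sigma$-invariant function $c:D\to\Z$, let
$\chi_{D,c}:\Bbbk U\to\Bbbk$ be the linear map which sends $u$ to $1$ if $u(X)\leq c(X)$ for
all $X\in D$, and to $0$ otherwise.

Given a sequence $x_1,\ldots,x_k$ in $\Bbbk U$, let $\langle r,s\rangle$ be the set of
products $u_r\cdots u_s$ with each $u_t$ in the support of $x_t$. An empty product is $1$.
Call a module $X$ \emph{rising} if $u(X)<v(X)$ whenever $u\in\langle r,s\rangle$,
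$v\in\langle s+1,t\rangle$ and $r\leq s<t$. Call it \emph{falling} if $u(X)>v(X)$ in all
these cases.

\begin{prop}\label{prop:long}
For every class $\Sc$ in the chain there is a number $k$ with the following property.
Suppose $x_1,\ldots,x_k\in\Bbbk U$ have nonzero product in $\Bbbk U_\Sc$. Then there are an
invariant semibrick $D\subseteq\Sc$, a $\sigma$-invariant $c:D\to\Z$, indices $r\leq t\leq s$
and elements $u\in\langle r,t-1\rangle$, $v\in\langle t+1,s\rangle$ such that:
\begin{enumerate}
\item $\chi_{D,c}(ux_tv)\neq0$;
\item if $X\in D$, then no nonzero submodule of $X$ is falling and no nonzero quotient of
$X$ is rising.
\end{enumerate}
\end{prop}
\begin{proof}
For $\Sc=\{0\}$ take $k=1$ and $D=\varnothing$. Suppose $k'$ works for $\Sc'$ and put
$k=k'(2k'+1)$. If some $k'$ consecutive factors have nonzero product in
$\Bbbk U_{\Sc'}$, we are done by induction, since a rising or falling module keeps this
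property for a consecutive subsequence. Assume that all these products vanish.

Divide the sequence into $k'$ groups. The $t$-th group consists of a block of $k'$
factors, a single factor $z_t$, and another block of $k'$ factors. In $\Bbbk U_\Sc$, the
product of a block with indices $r,\ldots,s$ is a combination of differences $g-g^+$ of
steps with $g,g^+\in\langle r,s\rangle$. By multilinearity and the injectivity of
$\varphi$, we can choose one step for each block and a number $c_0$ such that
\[
\varphi_{c_0}\Bigl(\prod_{t=1}^{k'}(g_t-g_t^+)\,z_t\,(h_t-h_t^+)\Bigr)\neq0 .
\]
By Proposition~\ref{prop:sandwich}, all $g_t^+(Y)$ and $h_t^+(Y)$ exceed $c_0$, and
$(h_tg_{t+1})(Y)\leq c_0$. Let $z_t'$ be the part of $z_t$ supported on the elements $y$
with $(g_tyh_t)(Y)\leq c_0$, and put $\tilde x_t=g_tz_t'h_t$. The same proposition shows that
$\tilde x_1\cdots\tilde x_{k'}\neq0$ in $\Bbbk U_{\Sc'}$. Induction gives $D'$, $c'$ and $u,v$ with
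$\chi_{D',c'}(u\tilde x_tv)\neq0$. Let $D$ consist of $D'$ and the twists of $Y$, and extend
$c'$ to $c$ by the value $c_0$. We check that these data work.

We start with an observation. Suppose $(u_1u_2)(Y)\leq c_0$ and each of $u_1,u_2$ has some
$g_t$ or $h_t$ as a factor. For $0\neq N\neq Y$ we have $u_1(N)+u_2(Y/N)\leq c_0$, while
$u_i(N)+u_i(Y/N)>c_0$ by Lemma~\ref{lem:local}(1). Hence
\begin{equation}\label{eq:trend}
u_1(N)<u_2(N),\qquad u_1(Y/N)>u_2(Y/N).
\end{equation}

Choose $y$ in the support of $z_1'$ and take $u_1=g_1y$, $u_2=h_1$. By \eqref{eq:trend}, no
module is both a proper nonzero quotient of $Y$ and a proper nonzero submodule of a twist
of $Y$. So the twists of $Y$ form a semibrick. Moreover, \eqref{eq:trend} proves (2) for the
proper submodules and quotients of $Y$. The module $Y$ itself is neither falling nor
rising, because $(g_1y)(Y)\leq c_0<h_1^+(Y)$ and $(g_1^+y)(Y)>c_0\geq h_1(Y)$. A module which
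is rising or falling for $(x_t)$ has the same property for $(\tilde x_t)$, so (2) also holds
for the members of $D'$.

By Lemma~\ref{lem:local}(2), any product of support elements of consecutive $\tilde x_t$ has
value at most $c_0$ at $Y$. So \eqref{eq:trend} shows that, for the sequence $(\tilde x_t)$, the
proper nonzero submodules of $Y$ are rising and its proper nonzero quotients are falling.
Consider a nonzero map, in either direction, between a member of $D'$ and a twist of $Y$.
Its image lies in $\Sc'$, so it is not the whole twist. This contradicts (2) for $D'$.
Therefore $D$ is an invariant semibrick.

Finally, Lemma~\ref{lem:local}(2) shows that $(ug_tyh_tv)(Y)\leq c_0$ if and only if
$(g_tyh_t)(Y)\leq c_0$. Thus
$\chi_{D,c}(ug_t\,z_t\,h_tv)=\chi_{D',c'}(u\tilde x_tv)\neq0$, which is (1).
\end{proof}

\section{The structure of the plactic algebra}\label{sec:main}

\subsection{Construction of prime ideals and simple modules}

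Let $D$ be an invariant semibrick. We write the elements of $\Lambda_D$ as monomials $t^\mu$
in the Laurent polynomial ring $\Bbbk[\Lambda_D]$. For a word $w$ put
\[
F_D(w)=\begin{cases}
t^{\wt(w)}&\text{if }\wt(w)\in\Lambda_D\text{ and }w^0(X)\leq0\text{ for all }X\in D,\\
0&\text{otherwise.}
\end{cases}
\]
By Proposition~\ref{prop:compare}(2) this defines a linear map $F_D:A\to\Bbbk[\Lambda_D]$. For a
prime ideal $\pp$ and a maximal ideal $\mm$ of $\Bbbk[\Lambda_D]$, define an ideal and a right
module by
\[
\PP(D,\pp)=\{x\in A\mid F_D(AxA)\subseteq\pp\},\qquad
L(D,\mm)=A/\{x\in A\mid F_D(xA)\subseteq\mm\}.
\]
The annihilator of $L(D,\mm)$ is $\PP(D,\mm)$. The \emph{class} of a word $w$ is the vector
$(\wt(w)(X))_{X\in D}$. Classes give a grading of $A$, and $F_D$ vanishes outside class $0$.

\begin{lem}\label{lem:F}
Write $F=F_D$.
\begin{enumerate}
\item $F([\nu]x)=t^\nu F(x)$ for every direction $\nu$ and every $x\in A$.
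\item Fix $x\in A$. For deep directions $\nu$, the element $t^{-\nu}F(x[\nu]x')$ is independent
of $\nu$ for every $x'\in A$. It equals $F(x)F(x')$ if $x$ or $x'$ has class $0$.
\item Let $c:D\to\Z$ be $\sigma$-invariant and let $\mu\in P$. There are words $s,s'$ and
$\kappa\in\Lambda_D$ such that for every word $y$
\[
F(sys')=\begin{cases}
\chi_{D,c}(y^0)\,t^{\wt(y)-\mu+\kappa}&\text{if }\wt(y)-\mu\in\Lambda_D,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $X\in D$, let $y,w$ be words and put $q=\wt(y)$. For a direction $\nu$,
\[
(y[\nu]w)^0(X)=\max_N\bigl(y^0(N)+w^q(X/N)-\nu(X/N)\bigr).
\]
Since $w^q=e_qw^q$, we have $w^q(X/N)\leq w^q(X)+q(N)$. If $y$ is empty, the maximum is
therefore $w^0(X)$, which gives (1). If $\nu$ is deep enough for $y$, the maximum is
$\max\{y^0(X),w^q(X)\}$ for every $w$, which gives (2).

For (3), choose $p\in P$ with $p(X)=c(X)$ on $D$, and put $q=p+\mu$. For a deep direction $\nu$
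let $s=[p+\nu]$, $s'=[\nu-q]$ and $\kappa=2\nu$. The word $sys'$ has weight $\lambda+\kappa$, where
$\lambda=\wt(y)-\mu$. Assume $\lambda\in\Lambda_D$. Then
\[
(sys')^0(X)=\max_{N\subseteq N'}\bigl(y^p(N'/N)+\nu(N)-(\nu+\lambda)(X/N')\bigr).
\]
Since $y^p=e_py^pe_{q+\lambda}$, the term of $(N,N')$ is at most
$y^p(X)+(p+\nu)(N)+(q-\nu)(X/N')$. If $N$ or $N'$ is proper and nonzero, this is at most $y^p(X)$,
and the depth required does not depend on $y$. The remaining terms are $0$ and $y^p(X)$. Hence
$(sys')^0(X)\leq0$ if and only if $y^0(X)\leq c(X)$.
\end{proof}

\begin{prop}\label{prop:simple}
The ideals $\PP(D,\pp)$ are prime. The modules $L(D,\mm)$ are simple and pairwise non-isomorphic.
\end{prop}
\begin{proof}
The ideal $\PP(D,\pp)$ is proper and is graded by classes, which form a torsion-free abelian group.
So it suffices to test primeness on elements $x,x'\notin\PP(D,\pp)$ of a single class each. After
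multiplying by words we may assume $F(x),F(x')\notin\pp$. Then $F(x[\nu]x')\notin\pp$ for deep $\nu$.

Write $L(D,\mm)=A/R$. The right ideal $R$ is graded by classes and $1\notin R$. It contains every word
whose class has a negative coordinate, since $w^0(X)\geq-\wt(w)(X)$. Let $x\notin R$. Among its
components outside $R$, choose a component $x_0$ whose class is maximal coordinatewise. Choose a word $w$
with $F(x_0w)\notin\mm$. Then $xw-x_0w\in R$, so we may assume that $x$ has class $0$ and
$F(x)\notin\mm$. The field $\Bbbk[\Lambda_D]/\mm$ is finite dimensional over $\Bbbk$. The monomials of
directions span a subalgebra, hence a subfield. This subfield is the whole field, because directions
generate the group $\Lambda_D$. So for a deep $\nu$ there is a combination $y$ of words $[\nu']$, with
$\nu'$ a direction, such that $F(x)t^\nu F(y)-1\in\mm$. By Lemma~\ref{lem:F}, $x[\nu]y-1\in R$. Thus
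$L(D,\mm)$ is simple.

Now suppose $L(D,\mm)\cong L(D',\mm')$ and write $F'=F_{D'}$. Let $\xi$ be the image of $1$ in $L(D,\mm)$,
and let $x\in A$ represent the corresponding vector of $L(D',\mm')$. Choose a word $w$ with
$F'(xw)\notin\mm'$, and choose $\nu$ for $D$ as in Lemma~\ref{lem:direction}(2). By
Lemma~\ref{lem:F}(1), for every $r_0$ the vector $\xi$ is a combination of the vectors $\xi[r\nu]$ with
$r\geq r_0$. Hence $F'(x[r\nu]w)\notin\mm'$ for infinitely many $r$. So there is a word $y$ with
$F'(y[r\nu]w)\neq0$ for infinitely many $r$. For $X\in D'$ this forces $\nu(X)=0$. It also forces
$\nu(X/N)\geq0$ for all $N$, since $(y[r\nu]w)^0(X)\geq-\wt(y[r\nu]w)(X/N)$. Thus every member of $D'$ is
$\nu$-semistable and has a submodule in $D$. By symmetry every member of $D$ has a submodule in $D'$.
Since both are semibricks, $D=D'$.

Finally, let $\phi=\sum k_\mu t^\mu\in\mm$. For large $r$ we have $\xi\sum k_\mu[r\nu+\mu]=0$. By
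Lemma~\ref{lem:F}(2), this gives $\phi\,F'(x[r\nu]w)\in\mm'$. Therefore $\phi\in\mm'$, and $\mm=\mm'$.
\end{proof}

\subsection{The radical}

\begin{thm}\label{thm:rad}
The Jacobson radical of $A$ is nilpotent. It is the intersection of the $|W|$ prime ideals $\PP(D,0)$,
where $D$ runs over the invariant semibricks. In particular, $A$ has at most $|W|$ minimal prime ideals.
\end{thm}
\begin{proof}
Let $J$ be this intersection. The maximal ideals of $\Bbbk[\Lambda_D]$ intersect in $0$, so $J$ is the
intersection of the annihilators of the simple modules $L(D,\mm)$. Hence $J$ contains the Jacobson radical,
and it suffices to prove that $J$ is nilpotent.

Take $k$ from Proposition~\ref{prop:long} for the last class $\Sc$ of the chain. The ideal $J$ is graded by
$P$. Let $z_1,\ldots,z_k\in A$ be homogeneous with nonzero product, and write each as a combination of words
of one weight. Put $p_t=\sum_{s<t}\wt(z_s)$ and $x_t=z_t^{\,p_t}$. Then
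$x_1\cdots x_k=(z_1\cdots z_k)^0$, which is nonzero in $\Bbbk U_\Sc$ by Proposition~\ref{prop:compare}(1).
Proposition~\ref{prop:long} gives $D$, $c$, $t$, a weight $p$ and words $w,w'$ with
$\chi_{D,c}((wz_tw')^p)\neq0$. Replacing $c(X)$ by $c(X)+p(X)$, we may assume $p=0$. By
Lemma~\ref{lem:F}(3), there are words $s,s'$ with $F_D(swz_tw's')\neq0$. So $z_t\notin J$. This proves $J^k=0$.
\end{proof}

\subsection{The classification}

To show that our lists are complete, we apply the change of basis inside a prime quotient. Given a word $g$
and a set of modules $D$, let $E(g,D)$ be the set of words $y$ such that
\[
\wt(yg)(X)=0\quad\text{and}\quad(gyg)^0(X)\leq g^0(X)\qquad\text{for all }X\in D.
\]

\begin{lem}\label{lem:reduce}
Let $\PP$ be a prime ideal of $A$ and write $\equiv$ for congruence modulo $\PP$. There are a homogeneous
element $a\notin\PP$, a word $g$ and an invariant semibrick $D$ such that $E=E(g,D)$ has the following properties.
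\begin{enumerate}
\item[(a)] If $y\notin E$, then $aya\equiv0$.
\item[(b)] If $y,y'\in E$, then $y\circ y':=ygy'$ lies in $E$ and $ayay'a\equiv a(y\circ y')a$.
\item[(c)] If $y\in E$, then all members of $D$ are $\wt(yg)$-stable.
\item[(d)] If $y,y'\in E$ have the same weight, then $aya\equiv ay'a$.
\end{enumerate}
\end{lem}
\begin{proof}
We go down the chain of classes $\Sc$. At each stage $D$ is a set of modules closed under twists, (a)--(c) hold,
and (d) is replaced by:
\begin{enumerate}
\item[(d$_\Sc$)] If $x\in\Bbbk E$ is homogeneous and $(gxg)^0=0$ in $\Bbbk U_\Sc$, then $axa\equiv0$.
\end{enumerate}
For $\Sc=\{0\}$ this is (d). The set $E$ is nonempty by (a) and primeness, so $D$ is a semibrick by (c). We start
with $a=g=1$ and $D=\varnothing$, using Proposition~\ref{prop:compare}(1).

Suppose the data work for $\Sc$ but (d$_{\Sc'}$) fails. Then there are $w,w^+\in E$ of the same weight such that
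$a_1=a(w-w^+)a\not\equiv0$ and $((gwg)^0,(gw^+g)^0)$ is a step. Choose them with minimal gap. Put $g_1=gwg$,
$g_1^+=gw^+g$ and $d=g_1-g_1^+$, and let $c=g_1^0(Y)$ and $b=(g_1^+)^0(Y)$. Let $D_1$ consist of $D$ and the twists
of $Y$, and let $E_1=E(g_1,D_1)$.

For $X\in D$ we have $g_1^0(X)=g^0(X)$ and $\wt(wg)(X)=0$. If $y\in E$, then $w\circ y\circ w\in E$, and so
$y\in E(g_1,D)$. The converse holds because $g_1yg_1=gw(gyg)wg$. Thus $E_1$ consists of the words $y\in E$ with
$\wt(yg_1)(Y)=0$ and $(g_1yg_1)^0(Y)=c$.

If $y\notin E$, then $a_1ya_1\equiv0$ by (a). Let $y\in E$. By (b), $a_1ya_1\equiv axa$, where
$x=(w-w^+)\circ y\circ(w-w^+)$ and $gxg=dyd$. Put $\nu=\wt(yg_1)$ and $\ell=(g_1yg_1)^0(Y)$, so that
$\ell\geq\max\{c,c-\nu(Y)\}$. By Proposition~\ref{prop:sandwich}, $\varphi_n((dyd)^0)$ is the image of $(g_1yg_1)^0$ if
\[
\ell\leq n<\min\{b,\,b-\nu(Y)\},
\]
and is $0$ otherwise. So in $\Bbbk U_\Sc$ the element $(dyd)^0$ is either zero, or the difference of the step formed by
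$(g_1yg_1)^0$ and one of $(g_1^+yg_1)^0$, $(g_1yg_1^+)^0$. The gap of this step is $\min\{b,b-\nu(Y)\}-\ell$, which is less
than $b-c$ unless $y\in E_1$. Minimality and (d$_\Sc$) now give (a) for the new data. For $y\in E_1$, the element $(dyd)^0$
of $\Bbbk U_\Sc$ depends only on the image of $(g_1yg_1)^0$ in $U_{\Sc'}$. This gives (d$_{\Sc'}$).

Let $y,y'\in E_1$. Then $yg_1y'=y\circ w\circ y'$ lies in $E$, and it lies in $E_1$ by Lemma~\ref{lem:local}(2). By
Proposition~\ref{prop:sandwich}, $(dydy'd)^0$ and $(dyg_1y'd)^0$ have the same image under $\varphi$. Together with
(d$_\Sc$), this gives (b).

For (c), let $y\in E_1$ and $\nu=\wt(yg_1)=\wt((y\circ w)g)$. The members of $D$ are $\nu$-stable by the old (c). For
$0\neq N\neq Y$ we have
\[
c=(g_1yg_1)^0(Y)\geq g_1^0(N)+g_1^0(Y/N)-\nu(Y/N).
\]
Lemma~\ref{lem:local}(1) gives $\nu(Y/N)>0$, so $Y$ and its twists are $\nu$-stable.
\end{proof}

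\begin{thm}\label{thm:class}
Let $\g$ be any complex semisimple Lie algebra and let $\Bbbk$ be any field.
\begin{enumerate}
\item Every prime ideal of $A$ is $\PP(D,\pp)$ for a unique invariant semibrick $D$ and a unique prime ideal $\pp$ of
$\Bbbk[\Lambda_D]$.
\item Every simple right $A$-module is isomorphic to $L(D,\mm)$ for a unique invariant semibrick $D$ and a unique maximal
ideal $\mm$ of $\Bbbk[\Lambda_D]$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\PP$ be prime and take $a,g,D,E$ from Lemma~\ref{lem:reduce}. Put $\psi(y)=t^{\wt(yg)}$ for $y\in E$ and $\psi(y)=0$ for
the other words. By Lemma~\ref{lem:F}(3), there are words $s,s'$ such that $\psi(x)=t^{-\kappa}F_D(sgxgs')$ for all $x$.

The set $H=\{\wt(yg)\mid y\in E\}$ is a semigroup of directions, and $\psi(y\circ y')=\psi(y)\psi(y')$ on $E$. By (a), (b) and
(d), there is an ideal $\mathfrak q$ of $\Bbbk H$ such that
\[
axa\in\PP\iff\psi(x)\in\mathfrak q .
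\]
It is proper because $aAa\not\subseteq\PP$. It is prime: if $x,x'\in\Bbbk E$ and $\psi(x)\psi(x')\in\mathfrak q$, then
$axaAax'a\subseteq\PP$ by (a) and (b).

Every deep direction $\nu$ lies in $H$. Indeed, for $y=[\nu-\wt(g)]$ we have $(gyg)^0=g^0g^\nu$, and this agrees with $g^0$ on $D$.
Choose $\mu\in H$ with $t^\mu\notin\mathfrak q$. For any $\mu'\in\Lambda_D$ we have $m\mu-\mu'\in H$ when $m$ is large. So $H$ generates
$\Lambda_D$, and $\mathfrak q$ contains no monomial. By localization, $\mathfrak q=\pp\cap\Bbbk H$ for a prime ideal $\pp$ of
$\Bbbk[\Lambda_D]$.

If $x\in\PP(D,\pp)$, then $\psi(AxA)\subseteq\pp$. So $aAxAa\subseteq\PP$ and $x\in\PP$. Conversely, let $x\in\PP$. Choose $y\in E$ and put
$z=sgygs'$, so that $F_D(z)$ is a monomial. For suitable deep directions $\nu,\nu'$, Lemma~\ref{lem:F}(2) shows that
$F_D(z[\nu]x[\nu']z)$ is a monomial times $F_D(x)$. It is also a monomial times an element of $\psi(\PP)\subseteq\pp$. Thus
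$F_D(\PP)\subseteq\pp$, and we conclude that $\PP=\PP(D,\pp)$.

Suppose now that $\PP$ is the annihilator of a simple module $L$. The rule $\xi a\cdot\psi(x)=\xi axa$ makes $La$ a faithful module
over the commutative ring $\Bbbk H/\mathfrak q$. It is simple, since $\xi aAa=La$ whenever $\xi a\neq0$. Hence $\Bbbk H/\mathfrak q$ is a field
and $\pp$ is maximal. For $\xi a\neq0$ we have
\[
\xi ax=0\iff\xi axAa=0\iff axAa\subseteq\PP .
\]
So the annihilator of the generator $\xi a$ depends only on $\PP$ and $a$. The same argument applies to the simple module $L(D,\pp)$,
and therefore $L\cong L(D,\pp)$. With Proposition~\ref{prop:simple}, this proves (2).

It remains to prove uniqueness in (1). Suppose $\PP=\PP(D',\pp')$. Then $\PP$ is the intersection of the ideals $\PP(D',\mm')$ over the
maximal ideals $\mm'\supseteq\pp'$. Since $a$ is homogeneous and $a\notin\PP$, some $F_{D'}(waw')$ is a nonzero multiple of a monomial.
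So $a$ lies in none of the ideals $\PP(D',\mm')$, and the same $a,g,D$ satisfy Lemma~\ref{lem:reduce} for each of them. By the above,
$L(D',\mm')\cong L(D,\mm)$, where $axa\in\PP(D',\mm')$ if and only if $\psi(x)\in\mm$. Proposition~\ref{prop:simple} gives $D'=D$ and
$\mm=\mm'$. Intersecting over all $\mm'$, we obtain $\pp\cap\Bbbk H=\pp'\cap\Bbbk H$. Hence $\pp=\pp'$.
\end{proof}

In particular, a simple $A$-module is determined by its annihilator, and every prime ideal of $A$ is an intersection of primitive ideals.

\section{Types other than $A$}\label{sec:types}

\begin{example}
If $\Bbbk$ is algebraically closed, the simple modules are parametrized by a disjoint union of tori, one for each element of $W$. An element
with $d$ descents contributes a torus of dimension $|I|-d$. For $G_2$ we get one torus of dimension two, which consists of the characters of
$M$, ten tori of dimension one, and a single point.
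\end{example}

We finish by showing that the semiprimitivity found in \cite{CO} for small rank has no counterpart in the other types.

\begin{prop}
If $\g$ is simple and not of type $A$, then the Jacobson radical of $A$ is nonzero.
\end{prop}
\begin{proof}
First we show that no $Q_j$ belongs to an invariant semibrick. Let $S_l$ be the socle of $Q_j$. By \eqref{eq:mu} with $N=0$, the vector $\dv Q_j$
corresponds to the sum of the fundamental weights of $\gt$ at $j$ and $l$. If $Q_j$ is a brick, this sum is a dominant root, hence the highest
root. This happens only if $\Gamma$ has type $A$ and $j,l$ are its two ends. But then $Q_l$ is a twist of $Q_j$, different from $Q_j$, and
$\Hom(Q_l,Q_j)\neq0$.

Since $\Pi$ is self-injective, a projective subquotient of a module is a direct summand. So no subquotient of a member of an invariant semibrick has
a nonzero projective summand. Let $\ell$ be the Loewy length of $\Pi$. By self-injectivity again, every such subquotient $X$ satisfies
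$\rad^{\ell-1}X=0$.

Choose $j$ such that $Q_j$ has Loewy length $\ell$, and colour the tree $\Gamma$ properly with two colours. The automorphism $\sigma$ fixes a vertex, so
it preserves the colours. Let $q_1,\ldots,q_\ell\in P$ be the indicator vectors of the two colours, taken alternately, with $q_\ell$ vanishing at $j$.
Let $w$ be the word whose path has vertices $0,-q_1,\ldots,-q_\ell,0$, and let $y=[-\rho][\rho]$. Then $y^0(X)=\dim X$ for all $X$. Also, $w^0(X)=\dim X$ if
and only if $X$ has a filtration whose factors, from the bottom up, are supported on $q_1,\ldots,q_\ell$. Such factors are semisimple.

For $Q_j$ the top factor would be zero, so there is no such filtration. By Proposition~\ref{prop:Greene}, $w\neq y$ in $M$. If $\rad^{\ell-1}X=0$, we construct
one from the top, by removing at each stage the largest quotient supported on the required colour. After the first stage, each new submodule lies in the radical of
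the previous one, so we reach $0$ after $\ell$ stages. Thus $w^0$ and $y^0$ agree on all subquotients of members of invariant semibricks. It follows that
$w-y\in\PP(D,0)$ for every $D$. By Theorem~\ref{thm:rad}, $w-y$ is a nonzero element of the radical.
\end{proof}

\begin{rem}
We have not determined the inclusions between prime ideals from different families, nor the exact nilpotency index of the radical.
\end{rem}

\end{document}
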